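# Fusion products of Demazure modules of adjacent levels and positivity of the polynomials $G_{\nu,\lambda}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biswal, Chari, Shereen and Wand defined symmetric polynomials $G_{\nu,\lambda}$ in type $A$ and proved Schur positivity for "admissible" pairs $(\nu,\lambda)$. We prove it for all pairs and all simply laced types, in the stronger form of positivity in level two Demazure characters. We also extend the result to every level. The main tool is a vanishing theorem: a $\mathfrak g$-stable Demazure module remains acyclic for all Demazure functors when its level is lowered by one.

## 1. Results

Let $\mathfrak g$ be a simple Lie algebra of type $A$, $D$ or $E$. Write $\alpha_j,\omega_j$ ($j\in I$) for its simple roots and fundamental weights, $P^+$ for the dominant weights, and $x_\alpha^\pm$ for root vectors. Normalize $(\alpha,\alpha)=2$.

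Let $D(k,\lambda)$ be the $\mathfrak g[t]$-stable affine Demazure module of level $k$ and highest weight $\lambda$, generated in degree $0$. The local Weyl module $W_{\rm loc}(\lambda)$ is isomorphic to $D(1,\lambda)$ [CL, FL2]. Its graded character is the Macdonald polynomial $P_\lambda=P_\lambda(z,q,0)$ [S, I]. We write $\operatorname{ch}$ for graded characters and $*$ for the fusion product of [FeL].

Write $\mu\in P^+$ as $2\mu_0+\mu_1$ with all $(\mu_1,\alpha_j)\in\{0,1\}$. For $\mu\le\nu$ put
$$p_\nu^\mu=q^{\frac12(\nu+\mu_1,\nu-\mu)}\prod_{j\in I}\begin{bmatrix}(\nu-\mu,\omega_j)+(\mu_0,\alpha_j)\\ (\nu-\mu,\omega_j)\end{bmatrix}_q,$$
and put $p_\nu^\mu=0$ otherwise. Let $(a_\lambda^\mu)$ be the inverse matrix, and set
$$G_{\nu,\lambda}=\sum_{\mu\in P^+} q^{(\lambda-\mu,\nu)}a_\lambda^\mu\,P_{\mu+\nu}.$$
Let $M(\nu,\lambda)$ be the quotient of $W_{\rm loc}(\nu+\lambda)$, with generator $v$, by the relations
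$$(x_\alpha^-\otimes t^{(\nu,\alpha)+\lceil(\lambda,\alpha)/2\rceil})v=0\qquad(\alpha>0).$$
In type $A$ these are the definitions used in [BCSW].

### Previous results

- In type $A$, [BCSW] proves that $G_{0,\lambda}=\operatorname{ch}D(2,\lambda)$. For admissible pairs it proves that $G_{\nu,\lambda}=\operatorname{ch}M(\nu,\lambda)$, so that $G_{\nu,\lambda}$ is Schur positive, and that it factors at $q=1$. For a given $\lambda\notin2P^+$, only finitely many pairs $(\nu,\lambda)$ are admissible. The authors expect positivity for all pairs, and they ask about other types and higher levels.
- Dumanski [D], extending [FL2, N2] among others, determined $D(\ell_1,\ell_1\nu_1)*\cdots*D(\ell_r,\ell_r\nu_r)*D(k,\lambda)$ when all $\ell_a\ge k$.
- Khoroshkin and Makedonskyi [KM] identified $M(\nu,2\mu)$ with $W_{\rm loc}(\nu)*D(2,2\mu)$, and note that this holds in all simply laced types.
- In type $A$, Kus and Rappel [KR] found an explicit Demazure flag of the fusion product of $D(k,\lambda)$ with one fundamental module.
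- The module $D(k,\lambda)$ has a flag by Demazure modules of level $k+1$ [J, N1, Ka2]. The multiplicities count certain crystal elements.

### New results

A *flag of level $k$* is a filtration by graded $\mathfrak g[t]$-submodules whose quotients are grading shifts of modules $D(k,\mu)$. Let $\mathcal F_k$ be the class of modules having such a flag.

**Theorem A.** *Let $\mathfrak g$ be simply laced and let $\nu,\lambda,\mu\in P^+$ be arbitrary.*

1. *The graded multiplicity of $D(2,\mu)$ in a level two flag of $W_{\rm loc}(\nu)$ is $p_\nu^\mu$. Thus $G_{0,\lambda}=\operatorname{ch}D(2,\lambda)$.*
2. *We have $M(\nu,\lambda)\cong W_{\rm loc}(\nu)*D(2,\lambda)$ and $G_{\nu,\lambda}=\operatorname{ch}M(\nu,\lambda)$. Hence $G_{\nu,\lambda}$ is a $\mathbb Z_{\ge0}[q]$-combination of irreducible characters, and $G_{\nu,\lambda}=G_{\nu,0}G_{0,\lambda}$ at $q=1$.*
3. *More strongly, $G_{\nu,\lambda}\in\sum_\mu\mathbb Z_{\ge0}[q]\,G_{0,\mu}$.*

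For the statement at arbitrary level, let $\ell\ge1$. For $\alpha>0$ write
$$((\ell+1)\nu+\lambda,\alpha)=(r_\alpha-1)(\ell+1)+m_\alpha,\qquad 1\le m_\alpha\le\ell+1.$$
Let $M_\ell(\nu,\lambda)$ be the quotient of $W_{\rm loc}(\ell\nu+\lambda)$ by the relations
$$(x_\alpha^-\otimes t^{r_\alpha})v=0,\qquad\qquad (x_\alpha^-\otimes t^{r_\alpha-1})^{m_\alpha+1}v=0\ \text{ if }m_\alpha\le\ell. \tag{1}$$

**Theorem B.** *Let $\mathfrak g$ be simply laced, $\ell\ge1$ and $\nu,\lambda\in P^+$.*

1. *$M_\ell(\nu,\lambda)\cong D(\ell,\ell\nu)*D(\ell+1,\lambda)$, and $M_1(\nu,\lambda)=M(\nu,\lambda)$.*
2. *If $\operatorname{ch}D(\ell+1,\lambda)=\sum_\mu c_\mu(q)\operatorname{ch}D(\ell,\mu)$, then*
$$\operatorname{ch}M_\ell(\nu,\lambda)=\sum_\mu q^{(\lambda-\mu,\nu)}c_\mu(q)\operatorname{ch}D(\ell,\mu+\ell\nu).$$
3. *$M_\ell(\nu,\lambda)$ has a flag of level $\ell+1$.*
4. *Let $k\ge1$ and $\ell_1\ge\dots\ge\ell_r\ge\max(k-1,1)$. Then $D(\ell_1,\ell_1\nu_1)*\cdots*D(\ell_r,\ell_r\nu_r)*D(k,\lambda)$ is independent of the fusion parameters and has a flag of level $\max(\ell_1,k)$.*

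The difference of levels in (2) cannot be increased. For $\mathfrak{sl}_2$ we have $\operatorname{ch}D(3,3\omega)=P_{3\omega}-(q+q^2)P_\omega$. The same recipe with $\ell=1$ and $\nu=\omega$ gives $s_{4\omega}+qs_{2\omega}+q^2-q^3$, which is not Schur positive.

## 2. Preliminaries

### Notation

Let $\hat{\mathfrak g}$ be the untwisted affine algebra, with Chevalley generators $e_i,f_i,h_i$ for $i\in I\cup\{0\}$. Its Borel subalgebra $\hat{\mathfrak b}$ has nilradical $\hat{\mathfrak n}=\mathfrak n^+\oplus t\mathfrak g[t]$. Put $\mathfrak p=\hat{\mathfrak b}+\mathfrak g$. Let $\mathfrak p_i$ be the minimal parabolic subalgebras, with nilradicals $\mathfrak u_i$. The corresponding groups are $\mathcal G,\mathcal B,\mathcal P,\mathcal P_i,\mathcal U_i$.

We put $q=e^\delta$, allow rational degrees, and write $\simeq$ for isomorphism up to a grading shift. A graded $\mathfrak g[t]$-module $M$ becomes a $\mathfrak p$-module $M_{[k]}$ when the central element acts by $k$.

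An extremal vector $v_\xi$ of an integrable highest weight module $L(\Lambda)$ generates the Demazure module $D_\xi=U(\hat{\mathfrak n})v_\xi$. Thus $D(k,\lambda)_{[k]}=D_{k\Lambda_0+w_0\lambda}$. A *Demazure flag* of a $\hat{\mathfrak b}$-module is a filtration with quotients of the form $D_\xi$.

Let $W\subset\hat W\subset\widetilde W=\Pi\ltimes\hat W$ be the finite, affine and extended affine Weyl groups. Write $|w|$ for length and $\star$ for the Demazure product. Call $w$ *left maximal* if $s_jw<w$ for all $j\in I$, and define *right maximal* similarly.

### Demazure functors

For $x\in\hat W$ let $X_x\subset\mathcal G/\mathcal B$ be the Schubert variety. For a finite-dimensional $\hat{\mathfrak b}$-module $N$ with integral weights, put
$$\mathcal L(N)=\mathcal G\times^{\mathcal B}N^*,\qquad H_p(x,N)=H^p(X_x,\mathcal L(N))^*.$$
For $\pi\in\Pi$, let $H_p(\pi x,N)$ be the twist ${}^\pi H_p(x,N)$ by the diagram automorphism $\pi$. Call $N$ *$x$-acyclic* if $H_p(x,N)=0$ for $p>0$, and *acyclic* if this holds for all $x\in\widetilde W$.

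The following facts are standard; see [Ku, Ch. VIII] and [M].

**(D1)** Schubert varieties are normal. The multiplication map $m:X_x\tilde\times X_y\to X_{x\star y}$ satisfies $Rm_*\mathcal O=\mathcal O$. This gives a spectral sequence $H_p(x,H_r(y,N))\Rightarrow H_{p+r}(x\star y,N)$. In particular, the right exact functors $H_0$ compose according to $\star$, and there are exact sequences
$$0\to H_0(s_i,H_p(y,N))\to H_p(s_i\star y,N)\to H_1(s_i,H_{p-1}(y,N))\to0. \tag{2}$$

**(D2)** If $N$ is a module over a proper parabolic subgroup $\mathcal P'$, then $H_p(x,N)$ can be computed on the image of $X_x$ in $\mathcal G/\mathcal P'$.

**(D3)** $H_0(s_i,N)$ is the largest integrable quotient of $U(\mathfrak p_i)\otimes_{U(\hat{\mathfrak b})}N$. Moreover $\sum_p(-1)^p\operatorname{ch}H_p(x,N)=\partial_x\operatorname{ch}N$, where $\partial_x$ is the Demazure operator.

**(D4)** Demazure modules are acyclic. The module $H_0(s_i,D_\xi)$ is $D_{s_i\xi}$ if $\xi(h_i)\ge0$, and is $D_\xi$ otherwise.

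### Canonical bases

Call a subspace *based* if it is spanned by a subset of the canonical basis, specialized at $1$.

**(C1)** The subspaces $e_i^mU(\hat{\mathfrak n})$ and $U(\hat{\mathfrak n})e_i^m$ are based [L, §14.3].

**(C2)** The kernel of $U(\hat{\mathfrak n})\to D_\xi$, $a\mapsto av_\xi$, is based. The remaining basis elements map bijectively onto the canonical basis of $D_\xi$ [Kas, §8.2].

**(C3)** For dominant $\Lambda$, the module $\mathbb C_\Lambda\otimes D_\xi$ has a Demazure flag whose terms are based subspaces of $D_\xi$. This is Joseph's theorem [J]. See [N1, §4.3] and [BMM, §4] for this formulation, its specialization, and the case $A_1^{(1)}$.

A Demazure flag of a $\mathfrak p$-module $M_{[k]}$ is automatically a flag of level $k$. Indeed, for $j\in I$ the functor $H_0(s_j,-)$ is exact on modules with a Demazure flag. The natural map $N\to H_0(s_j,N)$ is injective for each quotient of the flag and bijective for $M_{[k]}$. By dimension it is bijective for every quotient and every term, so the terms are $\mathfrak p_j$-stable. In particular, (C3) gives $\mathcal F_k\subset\mathcal F_{k+1}$.

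### Presentations

Put $\mathfrak m=\mathfrak n^-\oplus t\mathfrak g[t]$, the conjugate of $\hat{\mathfrak n}$ by $w_0$.

**(R1)** As an $\mathfrak m$-module, $D(k,\lambda)$ is defined by the relations $t(\mathfrak h\oplus\mathfrak n^+)[t]\,v=0$ and
$$(x_\alpha^-\otimes t^r)^{\max(0,(\lambda,\alpha)-kr)+1}v=0\qquad(\alpha>0,\ r\ge0).$$
This is the Joseph–Polo–Mathieu presentation; see [FL2, Theorem 1].

**(R2)** $M_\ell(0,\lambda)\cong D(\ell+1,\lambda)$ [CV, Theorem 2].

**(R3)** For $\mathfrak{sl}_2$, put $y_r=x^-\otimes t^r$ and $Y^+(u)=\sum_{r\ge0}y_ru^r$. As a $\mathbb C[y_0,y_1,\dots]$-module, $W_{\rm loc}(n\omega)$ is defined by the relations $[u^\sigma]Y^+(u)^pv=0$ for $p\ge1$ and $\sigma+p>n$ [CP, §6].

### Translations

For $\nu\in P^+$ put $\nu^*=-w_0\nu$, and let $\tau_\nu\in\widetilde W$ be the translation by $w_0\nu$. The positive roots made negative by $\tau_\nu$ are
$$-\alpha+r\delta\qquad(\alpha>0,\ 1\le r\le(\nu^*,\alpha)). \tag{3}$$
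Hence $\tau_\nu\star\tau_{\nu'}=\tau_{\nu+\nu'}$. The roots (3) pair nonnegatively with every weight that has nonnegative level and antidominant finite part.

**Lemma 1.** *Let $\chi$ be an integral weight of nonnegative level. There are $i_1,\dots,i_r$ such that $(s_{i_{a-1}}\cdots s_{i_1}\chi)(h_{i_a})\ge0$ for all $a$, and $s_{i_r}\star\dots\star s_{i_1}$ is left maximal.*

*Proof.* Apply finite simple reflections with positive pairing until the finite part is antidominant. Then follow a reduced word of $\tau_{2\rho}$. The remaining inequalities follow from (3), and $\tau_{2\rho}$ is left maximal. ∎

## 3. The functors $F^\ell_\nu$

For $\ell\ge1$ and a finite-dimensional graded $\mathfrak g[t]$-module $M$, put
$$F^\ell_\nu M=H_0(\tau_\nu,M_{[\ell]}).$$
This is again a graded $\mathfrak g[t]$-module, because by (D2) we may replace $\tau_\nu$ by the left maximal element $\tau_\nu\star w_0$.

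By (3) and (D4), $F_\nu^\ell D(\ell,\mu)\simeq D(\ell,\mu+\ell\nu)$. Hence $F_\nu^\ell$ preserves $\mathcal F_\ell$. Computing the weight $\tau_\nu(\ell\Lambda_0+w_0\mu)$ gives
$$\partial_{\tau_\nu}\big(e^{\ell\Lambda_0}\operatorname{ch}D(\ell,\mu)\big)=q^{-(\mu,\nu)-\ell(\nu,\nu)/2}\,e^{\ell\Lambda_0}\operatorname{ch}D(\ell,\mu+\ell\nu). \tag{4}$$

At $q=1$ the character of $M$ is $\widetilde W$-invariant, so it factors out of the Demazure operators, as in [FL1]. Therefore
$$\dim F_\nu^\ell M=\dim D(\ell,\ell\nu)\cdot\dim M\quad\text{if }M_{[\ell]}\text{ is }\tau_\nu\text{-acyclic}. \tag{5}$$

The idea of describing fusion products by such functors comes from [N2, D]. We need the following version, which has no condition on levels.

**Lemma 2.** *Let $M=M_1*\dots*M_r$ be a fusion product of graded quotients of local Weyl modules, with distinct parameters $c_1,\dots,c_r$. For any further parameter $c_0$, the module $F_\nu^\ell M$ surjects, up to a grading shift, onto $D(\ell,\ell\nu)*M_1*\dots*M_r$. This map is an isomorphism if $M_{[\ell]}$ is $\tau_\nu$-acyclic.*

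*Proof.* Translating $t$, assume $c_0=0$. Let $E$ be the tensor product of the $M_a$ placed at the points $c_a$, and let $v_E$ span its lowest weight space. The action on $E$ factors through $\mathfrak g\otimes A$, where $A$ is a finite-dimensional quotient of $\mathbb C[t]$ in which $t$ is invertible. So $E[\zeta^{\pm1}]$ is an integrable $\hat{\mathfrak g}$-module of level zero, with $x\otimes t^n$ acting by $(x\otimes t^n)\zeta^n$.

For a weight vector $v$ of $V=L(\ell\Lambda_0)\otimes E[\zeta^{\pm1}]$, put
$$R(v)=U(\hat{\mathfrak b})\mathbb C[\zeta]v,\qquad\bar R(v)=R(v)/\zeta R(v).$$
For $v_0=v_{\ell\Lambda_0}\otimes v_E$, the module $R(v_0)$ is the Rees module of the fusion filtration of $E$. Hence $\bar R(v_0)=M_{[\ell]}$.

Choose a reduced expression $\tau_\nu=\pi s_{i_n}\cdots s_{i_1}$ and put $v_a=\dot s_{i_a}v_{a-1}$. The root vectors for the roots (3) kill $v_0$, so $e_{i_a}v_{a-1}=0$. It follows that $R(v_a)=U(\mathfrak p_{i_a})R(v_{a-1})$. By (D3), $\bar R(v_a)$ is a quotient of $H_0(s_{i_a},\bar R(v_{a-1}))$. By right exactness, ${}^\pi\bar R(v_n)$ is a quotient of $F_\nu^\ell M$.

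Now ${}^\pi\bar R(v_n)$ is the module $\bar R(v_0)$ formed in the twist of $V$ by the automorphism lifting $\tau_\nu$. We identify the two twisted factors.

- In the first factor, $v_{\ell\Lambda_0}$ becomes the lowest weight generator of $D(\ell,\ell\nu)$.
- In the second factor, the twist replaces $x_\alpha\otimes t^m$ by $x_\alpha\otimes t^{m+(\alpha,w_0\nu)}$. Let $h\in\mathfrak h$ correspond to $w_0\nu$, let $b$ be its eigenvalue on $v_E$, and choose $\log t\in A$. The twist is conjugation by $\exp(h\otimes\log t)\zeta^{h-b}$. This operator commutes with $\zeta$ and preserves $\mathbb Cv_E$.

So ${}^\pi R(v_n)$ is, up to shift, the Rees module of $D(\ell,\ell\nu)\otimes E$. This gives the surjection. It is $\mathfrak g[t]$-linear, as is every $\hat{\mathfrak b}$-linear map of finite-dimensional $\mathfrak p$-modules. The last assertion follows from (5). ∎

**Proposition 3.** *Put $k=\ell+1$, $\mu=\ell\nu+\lambda$ and $\xi=\tau_\nu(k\Lambda_0+w_0\lambda)$.*

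*(a) The module $F_\nu^\ell D(k,\lambda)$ is generated over $\hat{\mathfrak n}$ by a vector of $\mathfrak h$-weight $w_0\mu$, whose annihilator in $U(\hat{\mathfrak n})$ is*
$$\operatorname{Ann}(v_\xi)+\sum_{j\in I}U(\hat{\mathfrak n})\,e_j^{(\mu^*,\alpha_j)+1}.$$

*(b) If $\nu$ is fundamental and $M\in\mathcal F_k$, then $M_{[\ell]}$ is $\tau_\nu$-acyclic.*

*Proof.* Write $\tau_\nu=u\pi$ with $u\in\hat W$. Put $\Lambda'=\pi\Lambda_0$, $\eta=\pi(k\Lambda_0+w_0\lambda)$ and $\mathcal P'=\pi(\mathcal P)$. Let $Y$ be the image of $X_u$ in $\mathcal G/\mathcal P'$, and let $\mathcal E=\mathcal L(D_\eta)$ on $Y$. By (D2) and (D4),
$$H_p(\tau_\nu,D(k,\lambda)_{[\ell]})^*=H^p(Y,\mathcal E\otimes\mathcal L(-\Lambda')),\qquad H^0(Y,\mathcal E)=D_\xi^*.$$

The variety $Y$ is a spherical Schubert variety in the affine Grassmannian. Its open $\mathcal P$-orbit is an affine bundle over a finite partial flag variety, and the complement of that orbit has codimension at least two. So the Schubert divisors of $Y$ are the closures $Y_j$ of the cells $Y_j^\circ=\mathcal U_js_ju\mathcal P'/\mathcal P'$, for those $j\in I$ with $a_j:=(\nu^*,\alpha_j)>0$. The map $(s,y)\mapsto\exp(sf_j)y$ identifies $\mathbb A^1\times Y_j^\circ$ with an open neighbourhood of $Y_j^\circ$.

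The section $g\mapsto\langle v_{u\Lambda'}^*,gv_{\Lambda'}\rangle$ of $\mathcal L(\Lambda')$ does not vanish on the open cell. In the chart just described it is a unit times $s^{a_j}$. Thus
$$\mathcal L(-\Lambda')\cong\mathcal O_Y\Big(-\sum_ja_jY_j\Big),$$
equivariantly up to the character $u\Lambda'$.

(a) Let $\phi\in D_\xi^*$. The corresponding section vanishes to order at least $a_j$ along $Y_j$ exactly when
$$\phi\big(\exp(sf_j)\,b\,\dot s_j\dot u\,m\big)=O(s^{a_j})\qquad(b\in\mathcal U_j,\ m\in D_\eta).$$
The vectors $b\dot s_j\dot um$ span $H_0(s_ju,D_\eta)=D_{s_j\xi}=U(\mathfrak u_j)v_{s_j\xi}$. So the condition is that $\phi$ kills
$$\sum_{r<a_j}f_j^rU(\mathfrak u_j)v_{s_j\xi}=\sum_{r<a_j}U(\mathfrak u_j)f_j^rv_{s_j\xi}=U(\hat{\mathfrak n})e_j^{-\xi(h_j)-a_j+1}v_\xi.$$
Here $-\xi(h_j)-a_j=(\mu^*,\alpha_j)$. If $a_j=0$, the corresponding relation already holds in $D_\xi$. The generator has weight $\xi-u\Lambda'$, whose finite part is $w_0\mu$.

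(b) It suffices to treat $M=D(k,\lambda)$. There is now a single divisor $Y_j$, and $a_j=1$. We get an exact sequence
$$0\to\mathcal E\otimes\mathcal L(-\Lambda')\to\mathcal E\to\mathcal E|_{Y_j}\to0.$$
By (D4) the last two terms have no higher cohomology, and the restriction $D_\xi^*\to D_{s_j\xi}^*$ is surjective. ∎

## 4. The vanishing theorem

**Theorem C.** *If $k\ge1$ and $M\in\mathcal F_k$, then $M_{[k-1]}$ is acyclic.*

The case $k=1$ is closely related to [Ka1]. We first prove a special case and then show that any failure of vanishing would propagate to that case.

**Step 1.** *For $n\ge1$ and $\mu\in P^+$, the module $N=D(n+1,(n+1)\mu)_{[n]}$ is $\tau_\nu$-acyclic for all $\nu\in P^+$.*

This is clear for $\nu=0$. Assume it for $\nu$. Since $D(n,n\nu)\in\mathcal F_{n+1}$, the module $D(n,n\nu)_{[n+1]}$ is acyclic. Applying Lemma 2 twice gives
$$F_\nu^nD(n+1,(n+1)\mu)\simeq D(n,n\nu)*D(n+1,(n+1)\mu)\simeq F_\mu^{n+1}D(n,n\nu).$$
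The last module lies in $\mathcal F_{n+1}$. By Proposition 3(b) it is $\tau_{\omega_j}$-acyclic at level $n$, for each $j$. By (D1), $N$ is $\tau_{\nu+\omega_j}$-acyclic.

**Step 2.** *The module $N$ of Step 1 is acyclic.*

The weights of $H_p(s_i,\mathbb C_\chi)$ lie on the segment from $\chi$ to $s_i\chi$. For $p=1$ they lie in its interior, so their norm is strictly smaller than $(\chi,\chi)$. Hence the norms of the weights of all the modules $H_p(x,N)$ are bounded above. They also lie in finitely many cosets of $\mathbb Z$.

Suppose $N$ is not acyclic. Among all $x$, all $p>0$ and all weights $\chi$ of $T=H_p(x,N)$, choose a triple with $(\chi,\chi)$ maximal.

Let $\chi(h_i)\ge0$. The composition factor $\mathbb C_\chi$ of $T$ contributes the weight $s_i\chi$ to $H_0(s_i,-)$. By maximality, no composition factor contributes this weight to $H_1(s_i,-)$. Taking Euler characteristics, $s_i\chi$ is a weight of $H_0(s_i,T)$. By (2) it is a weight of $H_p(s_i\star x,N)$, and it again has maximal norm.

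Repeating this along the sequence of Lemma 1, we find a left maximal $y$ with $H_p(y,N)\ne0$. But $yW=\tau_\nu W$ for some $\nu\in P^+$. By (D2) this contradicts Step 1.

**Step 3.** *Relative vanishing.*

Fix $x\in\hat W$. For $w\in\hat W$ consider
$$X_x\tilde\times X_w=\{(g\mathcal B,g'\mathcal B):g\mathcal B\in X_x,\ g^{-1}g'\mathcal B\in X_w\},$$
with projections $p_1$ to $X_x$ and $m$ to $X_{x\star w}$. Define the $\mathcal B$-equivariant complex
$$\mathcal K_w=Rm_*\,p_1^*\mathcal L(-\Lambda_0).$$
Let $\mathrm{pr}_i:\mathcal G/\mathcal B\to\mathcal G/\mathcal P_i$ be the projection. Flat base change and (D1) give
$$\mathcal K_{w\star s_i}=\mathrm{pr}_i^*R\,\mathrm{pr}_{i*}\mathcal K_w. \tag{6}$$
For dominant $\Lambda$ and $z\in\hat W$, the projection formula and (D4) give
$$\mathbb H^p(\mathcal K_w\otimes\mathcal L(D_{z\Lambda}))\cong H_p(x,\mathbb C_{-\Lambda_0}\otimes D_{(w\star z)\Lambda})^*\cong\mathbb H^p(\mathcal K_{w\star z}\otimes\mathcal L(\Lambda)). \tag{7}$$

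*We claim that $\mathcal K_w$ is concentrated in degree zero for every left maximal $w$.*

Suppose first that $w$ is also right maximal. Then $\mathcal K_w$ is pulled back from a complex on a Schubert variety in $\mathcal G/\mathcal P$, where $\mathcal L(\Lambda_0)$ is ample. The module $\mathbb C_{-\Lambda_0}\otimes D_{(n+1)w\Lambda_0}$ is, up to shift, of the form treated in Step 2. So by (7),
$$\mathbb H^p(\mathcal K_w\otimes\mathcal L((n+1)\Lambda_0))=0\qquad(p>0,\ n\ge1).$$
Serre's vanishing and global generation theorems give the claim in this case.

In general, let $S_w$ be the union of the supports of the sheaves $\mathcal H^p(\mathcal K_w)$ with $p>0$. It is a union of Schubert varieties. Suppose the claim fails. Among pairs $(w,z)$ with $w$ left maximal and $X_z\subset S_w$, choose one minimizing $|w|-|z|$. This is possible because $|w|-|z|\ge-|x|$. By minimality, $X_z$ is an irreducible component of the support of some $\mathcal H=\mathcal H^p(\mathcal K_w)$ with $p>0$.

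Let $zs_i>z$. The subsheaf of $\mathcal H$ killed by the ideal of $X_z$ has support $X_z$, and $\mathrm{pr}_i$ maps $X_z$ birationally onto its image. So the support of $\mathrm{pr}_{i*}\mathcal H$ contains $\mathrm{pr}_i(X_z)$. The fibres of $\mathrm{pr}_i$ have dimension one, so $\mathrm{pr}_{i*}\mathcal H$ is a quotient of $\mathcal H^p(R\,\mathrm{pr}_{i*}\mathcal K_w)$. By (6), $X_{zs_i}\subset S_{w\star s_i}$. Thus $(w\star s_i,zs_i)$ is again a minimizing pair.

Let $\hat\rho=\sum_i\Lambda_i$. The condition $zs_i>z$ says that $(z^{-1}\hat\rho)(h_i)\ge0$. We may therefore repeat the argument along the sequence given by Lemma 1 for $\chi=z^{-1}\hat\rho$. We reach a minimizing pair whose first entry is both left and right maximal. This contradicts the case already proved, and the claim follows.

**Step 4.** *Global vanishing.*

It suffices to prove Theorem C for $M_{[k]}=D_{w\Lambda}$, with $\Lambda$ dominant and $w$ left maximal. By (7), we must show that the sheaf $\mathcal K_w\otimes\mathcal L(\Lambda)$ on $X_y$ has no higher cohomology, where $y=x\star w$.

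Put $D_n=D_{y^{-1}(n\hat\rho)}$. For $g\mathcal B\in X_y$ we have $g^{-1}v_{n\hat\rho}\in D_n$. So the bundle on $X_y$ with fibres $gD_n\subset L(n\hat\rho)$ contains the constant section $v_{n\hat\rho}$. Any linear form that is nonzero on $v_{n\hat\rho}$ splits this section off. Hence $\mathcal L(\Lambda)$ is a direct summand of $\mathcal L(\mathbb C_\Lambda\otimes D_n)$ on $X_y$.

By (C3), $\mathbb C_\Lambda\otimes D_n$ has a Demazure flag. The operator identity
$$e^\chi\partial_{s_i}=\partial_{s_i}e^{s_i\chi}+\frac{e^\chi-e^{s_i\chi}}{1-e^{-\alpha_i}}$$
expresses $e^\Lambda\partial_{y^{-1}}$ as a finite integer combination of operators $\partial_ze^\eta$. Apply this to $e^{n\hat\rho}$. Demazure characters are linearly independent, so for large $n$ every quotient of the flag is $D_{z(n\hat\rho+\eta)}$, with $(z,\eta)$ in a finite set independent of $n$.

By (7), such a quotient contributes the groups $H^p(\mathcal K_{w\star z}\otimes\mathcal L(n\hat\rho+\eta))$. By Step 3, $\mathcal K_{w\star z}$ is a sheaf. By Serre vanishing, these groups are zero for $p>0$ and $n$ large. This proves Theorem C. ∎

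## 5. Demazure flags

**Proposition 4.** *The functor $F^\ell_\nu$ preserves $\mathcal F_{\ell+1}$.*

*Proof.* Put $k=\ell+1$. By Theorem C the functor is exact on $\mathcal F_k$. So it suffices to treat $K=F_\nu^\ell D(k,\lambda)$, which we shift to be generated in degree zero.

Say that a $\hat{\mathfrak b}$-module has *property (L)* if $e_i^m$ is injective on the $(-m)$-eigenspace of $h_i$, for all $i\in I\cup\{0\}$ and $m\ge1$. This property passes to submodules and extensions. Integrable modules have it, and hence so do modules with a Demazure flag.

*The module $K_{[k]}$ has property (L).* For $i\ne0$ this is clear. Over $\mathbb Ch_0+\mathbb Ce_0$, decompose $K_{[k]}$ into summands $V\otimes\mathbb C_a$, where $V$ is an irreducible $\mathfrak{sl}_2$-module and $h_0$ acts on $\mathbb C_a$ by $a$. Theorem C and (2) give $H_1(s_0,K_{[\ell]})=0$. So $H^1(\mathbb P^1,\mathcal O(a-1))=0$, that is, $a\ge0$, for every summand. This is (L) for $i=0$.

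Let $\mu=\ell\nu+\lambda$ and
$$N=W_{\rm loc}(\mu)_{[k]}=\mathbb C_{\ell\Lambda_0}\otimes D_{\Lambda_0+w_0\mu}.$$
By Proposition 3(a), $K$ is a finite-dimensional graded $\mathfrak g[t]$-module generated by a lowest weight vector of weight $w_0\mu$. Hence $K_{[k]}=N/J$ for some submodule $J$. By Proposition 3(a), (C1) and (C2), the subspaces $J$ and $e_i^mN$ are based. By (C3), $N$ has a Demazure flag with based terms $N_0\subset N_1\subset\cdots$.

*Each $N/(J+N_r)$ has property (L).* Let $n\in N$ have $h_i$-eigenvalue $-m$, and suppose $e_i^mn\in J+N_r$. Intersections of based subspaces distribute over sums, so
$$e_i^mn\in(e_i^mN\cap J)+(e_i^mN\cap N_r).$$
Write $e_i^mn=e_i^mn'+e_i^mn''$ accordingly, with $n',n''$ of eigenvalue $-m$. Property (L) for $N$, $N/J$ and $N/N_r$ gives $n=n'+n''$, $n'\in J$ and $n''\in N_r$, respectively. So $n\in J+N_r$.

Consequently the submodule $Q_r=(J+N_{r+1})/(J+N_r)$ has (L). It is a quotient of a Demazure module $N_{r+1}/N_r=D_\xi\subset L(\Lambda)$.

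Suppose $Q_r\neq0$. Then $v_\xi$ has nonzero image. By (L), so does $v_{s_i\xi}$ whenever $\xi(h_i)<0$. Iterating, $v_\Lambda$ has nonzero image. Every nonzero submodule of $D_\xi$ contains $v_\Lambda$, so $Q_r\cong D_\xi$. Thus $K_{[k]}$ has a Demazure flag. ∎

## 6. Proof of Theorem B

Put $k=\ell+1$, $\mu=\ell\nu+\lambda$ and $K=F_\nu^\ell D(k,\lambda)$. By Theorem C and Lemma 2, $K\simeq D(\ell,\ell\nu)*D(k,\lambda)$. By Theorem C, (D3) and (4), its character is given by the formula in (2), once the generator is placed in degree zero. By Proposition 4, $K\in\mathcal F_k$. To prove (1)–(3), it remains to identify the presentation.

Conjugate Proposition 3(a) by $w_0$. As an $\mathfrak m$-module, $K$ is then defined by the relations (R1) of $D(k,\mu+\nu)$, together with $f_j^{(\mu,\alpha_j)+1}v=0$ for $j\in I$. These relations include those of display (1), so $K$ is a quotient of $M_\ell(\nu,\lambda)$.

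For the reverse inequality of dimensions, we show that the relations (R1) of $D(k,\mu+\nu)$ hold in $M_\ell(\nu,\lambda)$. Fix $\alpha>0$ and work in its copy of $\mathfrak{sl}_2[t]$. Put
$$n=(\mu,\alpha),\qquad n'=(\mu+\nu,\alpha),\qquad r=r_\alpha,\qquad m=m_\alpha.$$
By (R2), $D(k,n'\omega)$ is the quotient of the induced module $\mathbb C[y_0,y_1,\dots]v$ by the $\mathfrak{sl}_2[t]$-submodule generated by
$$y_0^{n'+1}v,\qquad y_rv,\qquad y_{r-1}^{m+1}v\ \ (\text{if }m<k). \tag{8}$$
The operator $x^+$ kills the first two vectors. If $r=1$, the third equals the first. If $r\ge2$, then $x^+$ sends the third to a multiple of $y_{r-1}^{m-1}y_{2r-2}v$, which lies in $U(\mathfrak m)y_rv$. So the vectors (8) generate this submodule already over $\mathfrak m$.

The $\mathfrak m$-module structure of the induced module does not depend on its highest weight. Since $n\le n'$, the vectors (8) vanish in $M_\ell(\nu,\lambda)$. Hence all the relations (R1) for $\alpha$ hold there, and $K\simeq M_\ell(\nu,\lambda)$.

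If $\ell=1$, the second relation in display (1) occurs only when $n'=2r-1$. Then $n<2r$, and (R3) gives $[u^{2r-2}]Y^+(u)^2v=0$. The first relation implies $y_av=0$ for $a\ge r$, so $y_{r-1}^2v=0$ follows. Thus $M_1(\nu,\lambda)=M(\nu,\lambda)$.

For part (4), apply $F_{\nu_r}^{\ell_r},\dots,F_{\nu_1}^{\ell_1}$ successively to $D(k,\lambda)$. By induction, the input and output of $F_{\nu_a}^{\ell_a}$ both lie in $\mathcal F_{\max(\ell_a,k)}$. This uses (D4) if $\ell_a\ge k$, and Proposition 4 if $\ell_a=k-1$. Since $\max(\ell_a,k)\le\ell_a+1$, Theorem C and Lemma 2 apply at every stage. So for all distinct parameters,
$$D(\ell_1,\ell_1\nu_1)*\cdots*D(\ell_r,\ell_r\nu_r)*D(k,\lambda)\simeq F_{\nu_1}^{\ell_1}\cdots F_{\nu_r}^{\ell_r}D(k,\lambda).\qquad∎$$

## 7. Proof of Theorem A

Parts (2) and (3) follow from part (1) and Theorem B with $\ell=1$.

Let $b_\nu^\mu(q)$ be the graded multiplicity of $D(2,\mu)$ in $W_{\rm loc}(\nu)$. It vanishes unless $\mu\le\nu$. We show that $b_\nu^\mu\ge p_\nu^\mu$ coefficientwise, and then that $b_\nu^\mu(1)\le p_\nu^\mu(1)$. Together these prove part (1).

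The lower bound uses correlation functions as in [FS, AK], and the ordering of weights by norm as in [vdK]. The upper bound uses Theorem B.

### 7.1. Linear forms on $W_{\rm loc}(\nu)$

Put $\beta=\nu-\mu=\sum_jn_j\alpha_j$ and $\kappa=\mu_0+\mu_1$. Let
$$V_P=S(t^{-1}\mathfrak h[t^{-1}])\otimes\mathbb C[P]$$
be the Frenkel–Kac module [FK], and let $\epsilon\in V_P^*$ be the coefficient of $1\otimes e^\kappa$. Put $y_{j,r}=x^-_{\alpha_j}\otimes t^r$ and $Y_j(u)=\sum_{r\in\mathbb Z}y_{j,r}u^r$.

The vertex operator formulas give $Y_j(u)^2=0$. For $v_g=g\otimes e^{\kappa+\beta}$ and $\alpha_{j_1}+\dots+\alpha_{j_N}=\beta$, they also give
$$\epsilon\big(Y_{j_1}(u_1)\cdots Y_{j_N}(u_N)v_g\big)=\pm\,\tilde g\,\prod_au_a^{(\kappa,\alpha_{j_a})+1}\prod_{a<b}(u_b-u_a)^{(\alpha_{j_a},\alpha_{j_b})}, \tag{9}$$
expanded in the region $|u_1|<\dots<|u_N|$. Here $\tilde g$ is obtained from $g$ by substituting $\sum_{a:j_a=j}u_a^n$ for $\omega_j\otimes t^{-n}$. So $\tilde g$ can be any polynomial that is symmetric in the $n_j$ variables of each colour $j$.

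Choose $\tilde g$ homogeneous, and of degree at most $(\mu_0,\alpha_j)$ in each variable of colour $j$. Then (9) has total degree
$$d=(\kappa,\beta)+\tfrac12(\beta,\beta)+\deg\tilde g=\tfrac12(\nu+\mu_1,\nu-\mu)+\deg\tilde g.$$
The space of such polynomials, graded by $d$, has graded dimension $p_\nu^\mu$.

*We claim that $\varphi_g(av)=\epsilon(av_g)$, for $a\in U(\mathfrak n^-[t])$, defines a linear form on $W_{\rm loc}(\nu)$.*

The kernel of $U(\mathfrak n^-[t])\to W_{\rm loc}(\nu)$ is generated, as a left ideal, by the relations (R3) for the simple roots. Indeed, in the induced module the $(\mathfrak h\oplus\mathfrak n^+)[t]$-submodule generated by $f_j^{(\nu,\alpha_j)+1}v$ lies in the corresponding kernel for the $j$-th copy of $\mathfrak{sl}_2[t]$.

Let $V'$ be the largest $\mathfrak n^-[t^{\pm1}]$-submodule of $\ker\epsilon$. Split $Y_j=Y_j^++Y_j^-$ into nonnegative and negative powers of $u$. We must show that
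$$[u^\sigma]Y_j^+(u)^pv_g\in V'\qquad(p\ge1,\ \sigma\ge0,\ \sigma+p>(\nu,\alpha_j)).$$

If $j_N=j$, the degree of (9) in $u_N$ is at most
$$(\mu_0,\alpha_j)+(\kappa,\alpha_j)+1+(\beta,\alpha_j)-2=(\nu,\alpha_j)-1.$$
This proves the case $p=1$.

For $p\ge2$ we have $Y_j^p=0$, so
$$(Y_j^+)^p=-\sum_{a\ge1}\binom pa(Y_j^-)^a(Y_j^+)^{p-a}.$$
The term $a=p$ does not contribute to $u^\sigma$. Each other term involves only coefficients $[u^{\sigma'}](Y_j^+)^{p-a}v_g$ with $\sigma'\ge\sigma+a$. These lie in $V'$ by induction on $p$. The claim follows.

If $\tilde g\ne0$ then $\varphi_g\ne0$. To see this, note that $\epsilon$ kills $(t^{-1}\mathfrak n^-[t^{-1}])V_P$ for degree reasons, since $\kappa$ is dominant. So by the PBW theorem, $\varphi_g=0$ would force (9) to vanish.

### 7.2. The lower bound

Say that a vector has *type* $(\gamma,n)$ if it has weight $\gamma$ and degree $n$. A linear form has that type if it is supported on such vectors. The *norm* of the type is $(\gamma,\gamma)+4n$, the affine norm at level two.

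Fix $d$ and put $c=(\mu,\mu)+4d$. Let $N'\subset W_{\rm loc}(\nu)$ be the submodule generated by all vectors whose type has norm at least $c$, except those of type $(w\mu,d)$ with $w\in W$. Then
$$\dim\big(W_{\rm loc}(\nu)/N'\big)_{(\mu,d)}\le[q^d]\,b_\nu^\mu. \tag{10}$$

To prove (10), take the filtration induced by a level two flag. In a Demazure module, no weight has larger norm than the generator. So a quotient of the flag whose generator has norm less than $c$ has no vector of type $(\mu,d)$. A quotient whose generator has norm at least $c$ becomes zero, unless its highest weight generator has type $(\mu,d)$. In that last case it contributes at most one dimension.

Now let $\varphi=\varphi_g$ have type $(\mu,d)$. We show that $\varphi(N')=0$.

If $\gamma=\alpha_{j_1}+\dots+\alpha_{j_p}$, every monomial of (9) has total degree at least $(\kappa,\gamma)+\frac12(\gamma,\gamma)$ in $u_1,\dots,u_p$. So the types occurring in $E=U(\mathfrak h[t])U(\mathfrak n^-[t])\varphi$ are of the form $(\mu+\gamma,d')$, with $\gamma\ge0$ and
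$$d'\le d-(\kappa,\gamma)-\tfrac12(\gamma,\gamma).$$
Since $\mu-2\kappa=-\mu_1$, such a type has norm at most $c-2(\mu_1,\gamma)-(\gamma,\gamma)$. Its norm is therefore less than $c$, unless the type is $(\mu,d)$.

A graded composition series of $E$ induces a filtration of $U(\mathfrak g[t])\varphi=U(\mathfrak n^+[t])E$. Each nonzero quotient is a finite-dimensional lowest weight module, generated by a form of one of the types $(\mu+\gamma,d')$ above. Its types $(\gamma',d'')$ satisfy $d''\le d'$, and $\gamma'$ lies in the convex hull of $W(\mu+\gamma)$.

Thus every type in $U(\mathfrak g[t])\varphi$ has norm less than $c$ or is some $(w\mu,d)$. Hence $\varphi(N')=0$. With (10) and §7.1, this gives $b_\nu^\mu\ge p_\nu^\mu$ coefficientwise.

### 7.3. The upper bound

Set $q=1$. Let $\mathsf x_j=\operatorname{ch}W_{\rm loc}(\omega_j)$ and $\mathsf d_\lambda=\operatorname{ch}D(2,\lambda)$. The $\mathsf x_j$ are algebraically independent. For a weight $\gamma$ put $\mathsf x^\gamma=\prod_j\mathsf x_j^{(\gamma,\alpha_j)}$.

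By Lemma 2, $\operatorname{ch}W_{\rm loc}(\nu)=\mathsf x^\nu$ and $\mathsf d_{\lambda+2\omega_j}=\mathsf d_\lambda\mathsf d_{2\omega_j}$. Also $\mathsf d_\lambda$ equals $\mathsf x^\lambda$ plus a combination of monomials $\mathsf x^\gamma$ with $\gamma<\lambda$ dominant.

By (R2), $D(2,2\omega_j)$ is the quotient of $W_{\rm loc}(2\omega_j)$ by the single relation $y_{j,1}v=0$, since the other relations follow by taking commutators. In $D(1,2\omega_j)$ the vector $y_{j,1}v$ is extremal, and it generates a copy of $D(1,2\omega_j-\alpha_j)$. This gives the familiar $Q$-system relation
$$\mathsf d_{2\omega_j}=\mathsf x_j^2(1-\mathsf x^{-\alpha_j}). \tag{11}$$

For an integral weight $\eta$ and a polynomial $f$ in the $\mathsf x_j$, let $\psi_\eta(f)$ be the coefficient of $\mathsf x^{2\eta+\rho}$ in
$$f\cdot\prod_j(1-\mathsf x^{-\alpha_j})^{-1-(\eta,\alpha_j)},$$
expanded in powers of the $\mathsf x^{-\alpha_j}$. For dominant $\eta$ we have $\psi_\eta(\mathsf x^\nu)=p_\nu^{2\eta+\rho}(1)$.

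*We claim that $\psi_\eta(\mathsf d_\lambda)=\delta_{\lambda,2\eta+\rho}$.* By (11), $\psi_\eta(\mathsf d_\lambda)=\psi_\varepsilon(\mathsf d_{\lambda_1})$, where $\varepsilon=\eta-\lambda_0$. There are two cases.

- Suppose $(\varepsilon,\alpha_j)<0$ for some $j$. Then every monomial of the expansion has $\mathsf x_j$-exponent at least $2+2(\varepsilon,\alpha_j)$. The required exponent is $1+2(\varepsilon,\alpha_j)$, so the coefficient is zero.
- Suppose $\varepsilon$ is dominant. A nonzero coefficient requires $2\varepsilon+\rho\le\lambda_1$. Since $2\varepsilon+\rho-\lambda_1$ is dominant, this forces $\varepsilon=0$ and $\lambda_1=\rho$. The coefficient is then $1$.

This proves the claim. Applying $\psi_\eta$ to $\mathsf x^\nu=\sum_\lambda b_\nu^\lambda(1)\mathsf d_\lambda$ gives
$$b_\nu^{2\eta+\rho}(1)=p_\nu^{2\eta+\rho}(1)\qquad(\nu,\eta\in P^+). \tag{12}$$

Finally, let $\mu\le\nu$ be arbitrary and put $\nu'=\rho-\mu_1\in P^+$. By Theorem B(1) and (3), each $\mathsf x^{\nu'}\mathsf d_\lambda=\operatorname{ch}M(\nu',\lambda)$ is a nonnegative combination of level two Demazure characters in which $\mathsf d_{\lambda+\nu'}$ occurs. Multiplying the expansion of $\mathsf x^\nu$ by $\mathsf x^{\nu'}$ and using (12), we get
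$$b_\nu^\mu(1)\le b_{\nu+\nu'}^{\mu+\nu'}(1)=p_{\nu+\nu'}^{2\mu_0+\rho}(1)=p_\nu^\mu(1).$$
Together with §7.2, this gives $b_\nu^\mu=p_\nu^\mu$ and completes the proof of Theorem A. ∎

## References

- [AK] E. Ardonne, R. Kedem, *Fusion products of Kirillov–Reshetikhin modules and fermionic multiplicity formulas*, J. Algebra 308 (2007).
- [BCSW] R. Biswal, V. Chari, P. Shereen, J. Wand, *Macdonald polynomials and level two Demazure modules for affine $\mathfrak{sl}_{n+1}$*, J. Algebra 575 (2021); arXiv:1910.05848.
- [BMM] A. Bianchi, T. Macedo, A. Moura, *On Demazure and local Weyl modules for affine hyperalgebras*, Pacific J. Math. 274 (2015); arXiv:1307.4305.
- [CL] V. Chari, S. Loktev, *Weyl, Demazure and fusion modules for the current algebra of $\mathfrak{sl}_{r+1}$*, Adv. Math. 207 (2006).
- [CP] V. Chari, A. Pressley, *Weyl modules for classical and quantum affine algebras*, Represent. Theory 5 (2001).
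- [CV] V. Chari, R. Venkatesh, *Demazure modules, fusion products and $Q$-systems*, Comm. Math. Phys. 333 (2015).
- [D] I. Dumanski, *A geometric approach to Feigin–Loktev fusion product and cluster relations in coherent Satake category*, arXiv:2308.05268.
- [FeL] B. Feigin, S. Loktev, *On generalized Kostka polynomials and the quantum Verlinde rule*, Amer. Math. Soc. Transl. Ser. 2, 194 (1999).
- [FK] I. Frenkel, V. Kac, *Basic representations of affine Lie algebras and dual resonance models*, Invent. Math. 62 (1980).
- [FL1] G. Fourier, P. Littelmann, *Tensor product structure of affine Demazure modules and limit constructions*, Nagoya Math. J. 182 (2006).
- [FL2] G. Fourier, P. Littelmann, *Weyl modules, Demazure modules, KR-modules, crystals, fusion products and limit constructions*, Adv. Math. 211 (2007).
- [FS] B. Feigin, A. Stoyanovsky, *Quasi-particles models for the representations of Lie algebras and geometry of flag manifold*, arXiv:hep-th/9308079.
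- [I] B. Ion, *Nonsymmetric Macdonald polynomials and Demazure characters*, Duke Math. J. 116 (2003).
- [J] A. Joseph, *Modules with a Demazure flag*, in: Studies in Lie Theory, Progr. Math. 243 (2006).
- [Ka1] S. Kato, *Demazure character formula for semi-infinite flag varieties*, arXiv:1605.04953.
- [Ka2] S. Kato, *Higher level BGG reciprocity for current algebras*, arXiv:2207.07447.
- [Kas] M. Kashiwara, *Crystal bases of modified quantized enveloping algebra*, Duke Math. J. 73 (1994).
- [KM] A. Khoroshkin, I. Makedonskyi, *Generalized parabolic Demazure modules and the $N!/2$-conjecture for two-row diagrams*, arXiv:2611.02749.
- [KR] D. Kus, V. Rappel, *Pieri formulas, higher level Demazure crystals, and numerical multiplicities of excellent filtrations*, J. Comb. Algebra, doi:10.4171/JCA/108.
- [Ku] S. Kumar, *Kac–Moody Groups, their Flag Varieties and Representation Theory*, Progr. Math. 204 (2002).
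- [L] G. Lusztig, *Introduction to Quantum Groups*, Progr. Math. 110 (1993).
- [M] O. Mathieu, *Formules de caractères pour les algèbres de Kac–Moody générales*, Astérisque 159–160 (1988).
- [N1] K. Naoi, *Weyl modules, Demazure modules and finite crystals for non-simply laced type*, Adv. Math. 229 (2012); arXiv:1012.5480.
- [N2] K. Naoi, *Fusion products of Kirillov–Reshetikhin modules and the $X=M$ conjecture*, Adv. Math. 231 (2012).
- [S] Y. Sanderson, *On the connection between Macdonald polynomials and Demazure characters*, J. Algebraic Combin. 11 (2000).
- [vdK] W. van der Kallen, *Longest weight vectors and excellent filtrations*, Math. Z. 201 (1989).
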